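\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\EE{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\RR{\mathbb R}
\def\sG{\mathcal G}\def\sK{\mathcal K}\def\sD{\mathcal D}
\def\1{\mathbf 1}\def\eps{\varepsilon}\def\wt{\widetilde}

\begin{document}

\title[Option Prices in Sub-Diffusive Markets]{Option Prices in Sub-Diffusive Markets:\\ A Kellerer Theorem and a Time-Fractional Dupire Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

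\begin{abstract}
We determine which option prices can arise in a market driven by sub-diffusions.
The clock of the market is the inverse of an arbitrary strictly increasing subordinator with potential measure $U$.
A weakly continuous family $(\mu_t)$ of laws on $\RR^d$ consists of the marginals of a martingale running on this clock if and only if it increases in convex order and the time convolution $U*\mu$ increases as a measure.
No density or smoothness is assumed.
For one stock and absolutely continuous $U$, the model can be chosen strong Markov, which extends Kellerer's theorem to sub-diffusions.
We then characterize the prices produced by stochastic differential equations with adapted volatility, and recover the local volatility by a time-fractional Dupire formula.
As an application, a market with a $\beta$-stable clock can reproduce all Black--Scholes prices with volatility $\sigma$ up to maturity $T$ if and only if $\beta>1/2$ and $\sigma^2T\le 8z_\beta$, where $z_\beta$ is the positive zero of a Kummer function.
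\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:1}

European calls on a stock are quoted for many maturities $t$ and strikes $K$.
After discounting, the quotes form a surface $C(t,K)$, and $\mu_t=\partial_K^2C(t,\cdot)$ is the risk-ne\-u\-tral law of the discounted stock price at time $t$ \cite{BL}.
A model has to match these quotes before it is used to price or hedge anything else.
A basic question about any class of models is therefore which surfaces it can produce.

For markets that trade continuously, the answer is classical.
By Kellerer's theorem \cite{Ke}, a family of laws on $\RR$ comes from a martingale if and only if it increases in convex order, and the martingale can then be chosen Markov.
The existence statement holds on $\RR^d$ as well \cite{St,HR}.
Dupire \cite{Du} expressed the volatility of a calibrated diffusion in terms of $C$, and Gy\"ongy \cite{Gy} showed that such diffusions mimic the marginals of general It\^o processes.
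Lowther \cite{Lo} identified a canonical martingale in Kellerer's theorem.

Sub-diffusive models describe markets in which prices stay constant for random periods.
Magdziarz \cite{Mag} priced options on a geometric Brownian motion time-changed by an inverse stable subordinator.
The implied volatilities of related models were studied in \cite{JT}, and a fractional forward equation for call prices was derived in \cite{HL}.
Zhang and Chen \cite{ZC} recently introduced a much larger class, with adapted coefficients and a general subordinator.
They identified its minimal martingale measure $\QQ^*$, showed that $\QQ^*$ preserves the law of the clock, and computed call prices for constant coefficients.
The forward equations for sub-diffusions with coefficients depending on time and space are in \cite{HLS,MGZ,BaS}.
These works start from a model and compute its laws or prices.
The present paper solves the converse problem, for which we know of no earlier necessary and sufficient condition.

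We describe the results for one stock.
Let $S$ be a strictly increasing subordinator with Laplace exponent $\phi$, let $L$ be its inverse, and let $B$ be an independent Brownian motion.
Under $\QQ^*$, the discounted stock price of \cite{ZC} satisfies
\begin{equation}\label{e:model}
dX_t=X_t\,\sigma_t\,dB_{L_t}
\end{equation}
with an adapted volatility $\sigma_t$.
We take the interest rate to be deterministic, so that discounting only rescales strikes, and we count time from the moment the market first becomes active.
Let $U$ be the potential measure of $S$, so that $U([0,t])=\EE[L_t]$, and put
\begin{equation}\label{e:conv}
(U*\mu)_t:=\int_{[0,t]}\mu_{t-s}\,U(ds).
\end{equation}
Two conditions on a family $(\mu_t)_{t\in[0,T]}$ govern the problem.
\begin{enumerate}
\item[(C1)] For every convex function $f$, the map $t\mapsto\int f\,d\mu_t$ is non-decreasing.
\item[(C2)] For every Borel set $A$, the map $t\mapsto(U*\mu)_t(A)$ is non-decreasing.
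\end{enumerate}
The first is the usual absence of calendar arbitrage.
The second limits the speed at which probability mass can leave a set, because a trapped price cannot move.
It always holds when $S_t\equiv t$.
When $\phi(\theta)=\theta^\beta$, it says that the Riemann--Liouville derivative $D_t^{1-\beta}C(t,K)$ is convex in $K$.

Our results are the following.
\begin{enumerate}
\item[(i)] Conditions (C1) and (C2) are necessary and sufficient for a weakly continuous family to be the marginals of a martingale running on the clock $L$ (Theorem~\ref{T:main}).
This holds in every dimension and for every strictly increasing subordinator.

\item[(ii)] If $d=1$ and $U$ is absolutely continuous, the model can be chosen strong Markov (Theorem~\ref{T:Markov}).
For $S_t\equiv t$ this is Kellerer's theorem for continuous families.

\item[(iii)] We characterize the marginals of equations such as \eqref{e:model} in every dimension, and show that a local volatility always suffices to produce them (Theorem~\ref{T:loc}).
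For one stock it is given by
\begin{equation}\label{e:Dupire}
\sigma_{\rm loc}^2(t,K)=\frac{2\,\partial_tC(t,K)}{K^2\,\partial_t\big(U*\partial_K^2C\big)(t,K)},
\end{equation}
understood as a Radon--Nikodym derivative.
The calibrated model is unique in law when $\sigma_{\rm loc}$ is locally bounded above and away from zero (Theorem~\ref{T:Dupire}).

\item[(iv)] We find exactly when a market with a stable clock can have Black--Scholes prices (Theorem~\ref{T:BS}).
For example, with $\beta=3/4$ this is possible as long as $\sigma^2T\le 6.2$, although the stock price is then locally constant at almost every time.
For $\beta\le1/2$ it is impossible on every time interval $[0,T]$.
\end{enumerate}

The necessity of (C2) comes from a renewal identity of a kind that is well known for limits of continuous time random walks \cite{MS,BaS}.
The main work is the converse.
The marginals of a martingale at two dates can always be joined by Strassen's theorem, but here we may move only the part of the mass that is not trapped.
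We show that delaying the family by an exponential amount of operational time turns (C1) into a convex order between two laws of this active mass, at almost every calendar time.
This gives a random walk on the true clock with explicit marginals.
The use of a resolvent approximation is modeled on the proof of Echeverr\'{\i}a's theorem in \cite[Section~4.9]{EK}.
For the Markov property we use Lipschitz kernels, as Kellerer did, and we also need them to preserve convexity, as in \cite{Lo}.
They give no control in the clock variable, and there we use Mokobodzki's compactness of excessive functions.
Part (iii) relies on a theorem of Kurtz and Stockbridge \cite{KS}.

Two natural questions are left open.
We do not know whether the assumption on $U$ in (ii) can be dropped, and we do not prove an analogue of Lowther's uniqueness theorem for degenerate surfaces.
We also note that calibrating a leverage function to a given positive volatility factor is a different problem; see \cite{Dj,FJWZ}.

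Section~\ref{S:2} introduces the models and proves the renewal identity.
Section~\ref{S:3} contains the Kellerer theorem for sub-diffusions.
Section~\ref{S:4} treats spot markets given by stochastic differential equations, and Section~\ref{S:5} applies the results to option prices.

We write $\varrho(f):=\int f\,d\varrho$.
For probability measures with finite first moments, $\varrho\preceq\varrho'$ means that $\varrho(f)\le\varrho'(f)$ for all convex $f$.
The symbol $*$ is convolution in the time variable, and $\star$ is convolution in space.
For matrices, $a:b:=\operatorname{tr}(ab)$.
Paths that are right-continuous and have left limits are called rcll.

\section{Preliminaries}\label{S:2}

\subsection{Inverse subordinator}

Fix a subordinator $S$ with $S_0=0$ and $\EE[e^{-\theta S_r}]=e^{-r\phi(\theta)}$, where
$$
\phi(\theta)=\kappa\theta+\int_{(0,\infty)}(1-e^{-\theta z})\,\nu(dz).
$$
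We assume that $\kappa>0$ or that $\nu$ is infinite, so that $S$ is strictly increasing.
Then $L_t:=\inf\{r>0:S_r>t\}$ is continuous and $L_{S_r}=r$.
We call $r$ operational time and $t$ calendar time.
The non-empty intervals $[S_{r-},S_r)$ are called traps.

We use three measures on $[0,\infty)$:
$$
U:=\int_0^\infty\PP(S_r\in\cdot)\,dr,\qquad
V_\lambda:=\lambda\int_0^\infty e^{-\lambda r}\,\PP(S_r\in\cdot)\,dr,\qquad
k(dt):=\kappa\,\delta_0(dt)+\nu((t,\infty))\,dt ,
$$
where $\lambda>0$.
Their Laplace transforms are $1/\phi(\theta)$, $\lambda/(\lambda+\phi(\theta))$ and $\phi(\theta)/\theta$.
Hence
\begin{equation}\label{e:res}
(k*U)(dt)=dt\qquad\text{and}\qquad U=\lambda^{-1}V_\lambda+V_\lambda*U .
\end{equation}
The measure $U$ is finite on compact sets.
Since $S$ is strictly increasing, $U$ and $V_\lambda$ have no atoms.
The probability measures $V_\lambda$ converge weakly to $\delta_0$ as $\lambda\to\infty$.

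\subsection{Sub-diffusive martingales}

\begin{definition}\label{D:pair}
A \emph{sub-diffusive pair} $(S,M)$ consists of two rcll processes adapted to a filtration $\{\sG_r\}_{r\ge0}$ satisfying the usual conditions.
Here $M$ takes values in $\RR^d$, and $S$ is a subordinator with exponent $\phi$ whose increments after time $r$ are independent of $\sG_r$.
The \emph{price process} of the pair is
$$
X_t:=\begin{cases} M_{L_t-}&\text{if } S_{L_t}>t,\\ M_{L_t}&\text{if } S_{L_t}=t.\end{cases}
$$
We call $X$ a \emph{sub-diffusive martingale} on $[0,T]$ if $\{X_t\}_{t\in[0,T]}$ is a martingale in its own filtration.
The \emph{occupation measure} of the pair is
$$
q(A):=\EE\int_0^\infty\1_A(S_r,M_r)\,dr,\qquad A\subset[0,\infty)\times\RR^d .
$$
\end{definition}

The process $X$ is rcll and constant on each trap, and $X_{S_r}=M_r$.
The price may depend on the past of the clock and on any further randomness.
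It may not depend on the length of a trap that has not yet ended.
If $M$ is continuous, then $X_t=M_{L_t}$.
The time marginal of $q$ is always $U$.

\begin{example}\label{E:ZC}
Consider the market of \cite{ZC} under $\QQ^*$, and let $X$ be the vector of discounted stock prices.
By \cite[Sections~3 and~4]{ZC}, $S$ is still a subordinator with exponent $\phi$ in the operational filtration, and $X$ is a martingale that is constant on traps.
So $X$ is a sub-diffusive martingale, with $M_r=X_{S_r}$ continuous.
\end{example}

\subsection{A renewal identity}

\begin{lemma}\label{L:ren}
Let $(S,M)$ be a sub-diffusive pair with occupation measure $q$, and let $\mu_t$ be the law of $X_t$.
Then
\begin{equation}\label{e:ren}
q([0,t]\times\cdot)=(U*\mu)_t\qquad\text{for every } t\ge0 .
\end{equation}
If $(\mu'_t)$ is a weakly right-continuous family of probability measures with $U*\mu'=U*\mu$ on $[0,T]$, then $\mu'_t=\mu_t$ for $t<T$.
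\end{lemma}

\begin{proof}
Lebesgue measure on $[0,\infty)$ is the sum of its restriction to the traps and $\kappa$ times the image of $dr$ under $S$.
Thus, for non-negative Borel functions $f$ and $g$,
$$
\int_0^\infty g(t)f(X_t)\,dt=\kappa\int_0^\infty g(S_r)f(M_r)\,dr+\sum_{r>0}f(M_{r-})\int_{S_{r-}}^{S_r}g(t)\,dt .
$$
The compensation formula for the jumps of $S$ gives
$$
\int_0^\infty g(t)\mu_t(f)\,dt=\int f(x)\Big(\kappa g(s)+\int_{(0,\infty)}\nu(dz)\int_0^zg(s+u)\,du\Big)\,q(ds,dx).
$$
The bracket equals $\int g(s+u)\,k(du)$.
So $\mu_t(dx)\,dt=k*q$.
Convolving with $U$ and using \eqref{e:res}, we get \eqref{e:ren} for almost every $t$.
Both sides are weakly continuous in $t$, because $U$ has no atoms and $\mu$ has at most countably many discontinuities.
This proves \eqref{e:ren}.

For the last claim, convolve with $k$ to get $\int_0^t\mu'_s\,ds=\int_0^t\mu_s\,ds$ for $t\le T$, and take right derivatives.
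\end{proof}

\section{Kellerer theorem for sub-diffusions}\label{S:3}

From now on $T<\infty$, and $\mu=(\mu_t)_{t\in[0,T]}$ is a weakly continuous family of probability measures on $\RR^d$ with finite first moments.
If (C2) holds, there is a unique finite measure $q$ on $[0,T]\times\RR^d$ with
\begin{equation}\label{e:q}
q([0,t]\times\cdot)=(U*\mu)_t,\qquad t\in[0,T].
\end{equation}
We call it the \emph{trading measure} of $\mu$.
Its time marginal is $U$, and we disintegrate it as $q=U(dt)\,q_t(dx)$.
By Lemma~\ref{L:ren}, every pair with marginals $\mu$ has occupation measure $q$ on $[0,T]\times\RR^d$.
If (C1) holds, the family $\mu$ is uniformly integrable, so $t\mapsto\mu_t(f)$ is continuous for Lipschitz $f$.

\subsection{Random walks with prescribed marginals}

Assume (C1) and (C2).
Fix $\lambda>0$, write $V=V_\lambda$, and define a measure on $[0,T]\times\RR^d$ by
\begin{equation}\label{e:p}
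p:=\lambda^{-1}V\otimes\mu_0+V*q .
\end{equation}
By \eqref{e:res}, its time marginal is again $U$, so $p=U(dt)\,p_t(dx)$.
Both $p$ and $q$ have finite first moments.
The following observation is the key to the construction.

\begin{lemma}\label{L:order}
We have $p_t\preceq q_t$ for $U$-almost every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $f$ be convex and Lipschitz, and put $m(t):=\mu_t(f)$.
By (C1), $dm$ is a non-negative measure on $(0,T]$.
Let $q^f:=q_t(f)\,U(dt)$ and $p^f:=p_t(f)\,U(dt)$.
By \eqref{e:q}, $q^f=m(0)U+U*dm$.
By \eqref{e:p} and \eqref{e:res},
$$
p^f=\lambda^{-1}m(0)V+m(0)\,V*U+V*U*dm=m(0)U+V*U*dm .
$$
Subtracting and using \eqref{e:res} once more, we obtain
$$
q^f-p^f=(U-V*U)*dm=\lambda^{-1}V*dm\ge0 .
$$
So $p_t(f)\le q_t(f)$ for $U$-almost every $t$.
The convex order is determined by the countable family of finite maxima of affine functions with rational coefficients, and the lemma follows.
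\end{proof}

Call a Borel probability kernel $\Pi_t(x,dy)$ \emph{admissible} if $\Pi_t(x,\cdot)$ has mean $x$ for all $(t,x)$, if $\Pi_t(x,\cdot)=\delta_x$ for $t>T$, and if $p_t\Pi_t=q_t$ for $U$-almost every $t\le T$.
By Strassen's theorem \cite{St}, two measures in convex order have a martingale coupling.
The coupling can be chosen measurably when the measures depend measurably on a parameter \cite{LV}.
So admissible kernels exist by Lemma~\ref{L:order}.

Given such a kernel, let $0=\tau_0<\tau_1<\cdots$ be $0$ and the jump times of a Poisson process of rate $\lambda$ that is independent of $S$.
Conditionally on $S$ and these times, let $(Y_j)$ be a Markov chain with $Y_0\sim\mu_0$ and $Y_j\sim\Pi_{S_{\tau_j}}(Y_{j-1},\cdot)$.
Put $M_r:=Y_j$ for $\tau_j\le r<\tau_{j+1}$.
Then $(S,M)$ is a sub-diffusive pair in its augmented natural filtration $\{\sG_r\}$.

\begin{prop}\label{P:walk}
The process $M$ is a uniformly integrable martingale with respect to $\{\sigma(S)\vee\sG_r\}$, and $M_\infty=X_T$.
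The law of $X_t$ is
\begin{equation}\label{e:delay}
\mu^\lambda_t:=\int_{[0,\infty)}\mu_{(t\wedge T-s)^+}\,V(ds),\qquad t\ge0 .
\end{equation}
\end{prop}

\begin{proof}
For a measure $\pi$ on time and space, write $\pi\Pi$ for the measure obtained by moving $(t,x)$ to $(t,y)$ with $y\sim\Pi_t(x,\cdot)$.
Let $\pi_j$ be the law of $(S_{\tau_j},Y_j)$.
Then $\pi_0=\delta_0\otimes\mu_0$ and $\pi_{j+1}=(V*\pi_j)\Pi$.
The expected occupation measure during $[\tau_j,\tau_{j+1})$ is $\lambda^{-1}V*\pi_j$.
So the pair has occupation measure
$$
\wt p=\lambda^{-1}\sum_{j\ge0}V*\pi_j .
$$
Since $p\Pi=q$, the definition \eqref{e:p} reads $p=\lambda^{-1}V*\pi_0+V*(p\Pi)$.
Iterating this identity gives $p\ge\wt p$ on $[0,T]\times\RR^d$.
The two measures have the same finite time marginal there, so they are equal.

It follows that $\sum_{j\ge1}\pi_j=\lambda\,p\Pi=\lambda q$ on $[0,T]\times\RR^d$.
Therefore
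$$
\EE\Big[\sup_r|M_r|\Big]\le\int|x|\,\mu_0(dx)+\lambda\int|x|\,dq<\infty .
$$
Since each kernel preserves the mean, $M$ is a martingale conditionally on $S$ and the Poisson times.

Almost surely $S$ does not jump at any $\tau_j$, so $X_t=Y_j$ for $S_{\tau_j}\le t<S_{\tau_{j+1}}$.
Hence $X$ is constant on $[T,\infty)$ and equals $M_\infty$ there.
As $V$ has no atoms, $X$ is almost surely continuous at $T$.
For $t\le T$ we have $\mu_t^\lambda=V((t,\infty))\mu_0+(V*\mu)_t$.
By \eqref{e:res} and \eqref{e:q},
$$
(U*\mu^\lambda)_t=\lambda^{-1}V([0,t])\,\mu_0+(V*q)([0,t]\times\cdot)=p([0,t]\times\cdot).
$$
Lemma~\ref{L:ren} now gives \eqref{e:delay} for $t<T$, and hence for all $t$.
\end{proof}

\subsection{Characterization of marginal distributions}

We recall the compactness theorem of Meyer and Zheng \cite[Theorems~4 and~5]{MZ} in the form we need.
Consider a sequence of rcll vector-valued processes in which each coordinate is either a martingale or a monotone process, with $L^1$ norms bounded uniformly in time and along the sequence.
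Then there are a subsequence, an rcll process and a set $I\subset[0,\infty)$ of full Lebesgue measure such that the finite-dimensional distributions at times in $I$ converge to those of this process.

\begin{theorem}\label{T:main}
There is a sub-diffusive martingale $X$ on $[0,T]$ with $X_t\sim\mu_t$ for all $t\in[0,T]$ if and only if {\rm(C1)} and {\rm(C2)} hold.
In that case the pair can be chosen so that $X_t\sim\mu_{t\wedge T}$ for all $t\ge0$, and so that $X$ is a martingale also conditionally on the whole path of $S$.
\end{theorem}

\begin{proof}
Condition (C1) is necessary by Jensen's inequality, and (C2) by Lemma~\ref{L:ren}.

Conversely, assume (C1) and (C2).
Let $\gamma_n$ be the centered Gaussian law on $\RR^d$ with covariance $n^{-1}{\rm Id}$.
The family $(\mu_t\star\gamma_n)$ also satisfies both conditions.
Apply Proposition~\ref{P:walk} to it with $\lambda=n$.
We obtain pairs $(S,M^n)$ whose price processes have marginals $\mu^n_t$ with
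$$
\mu^n_t\to\bar\mu_t:=\mu_{t\wedge T}\ \text{ weakly for every } t\ge0,\qquad \mu^n_T\preceq\mu_T\star\gamma_1 .
$$
Since $M^n$ is closed by a variable with law $\mu^n_T$, the family $\{M^n_r:n\ge1,\ r\ge0\}$ is uniformly integrable.

Apply the theorem of Meyer and Zheng to $(1-e^{-S},M^n)$.
Along a subsequence, the finite-dimensional distributions of $(S,M^n)$ at times in a set $I$ of full measure converge to those of an rcll process $(S,M)$.
Let $\{\sG_r\}$ be the usual augmentation of its natural filtration.

Let $r<r'$ be in $I$.
In the limit, $S_{r'}-S_r$ is still independent of $\{(S_u,M_u):u\in I,\ u\le r\}$.
By uniform integrability, we also have $\EE[Z(M_{r'}-M_r)]=0$ whenever $Z$ is a bounded continuous function of finitely many $S_u$ with $u\in I$ and finitely many $M_v$ with $v\in I\cap[0,r]$.
By right-continuity, $(S,M)$ is a sub-diffusive pair, and $M$ is a uniformly integrable martingale with respect to $\{\sigma(S)\vee\sG_r\}$.
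Conditionally on $S$, the variable $X_t$ is the value or the left limit of $M$ at a deterministic time, and these are ordered in the same way as $t$.
So $X$ is a martingale conditionally on $S$.

It remains to find the marginals of $X$.
Let $q^n$ and $q^\infty$ be the occupation measures of $(S,M^n)$ and $(S,M)$.
Let $\varphi$ be bounded and continuous, and suppose that it vanishes for times larger than some $t$.
Then $\EE[\varphi(S_r,M^n_r)]\to\EE[\varphi(S_r,M_r)]$ for $r\in I$.
These expectations are bounded by $\|\varphi\|_\infty\PP(S_r\le t)$, which is integrable in $r$.
Hence $q^n(\varphi)\to q^\infty(\varphi)$.
The common time marginal $U$ has no atoms, so for all $t\ge0$ we have, in the sense of weak limits,
$$
q^\infty([0,t]\times\cdot)=\lim_n q^n([0,t]\times\cdot)=\lim_n(U*\mu^n)_t=(U*\bar\mu)_t .
$$
By Lemma~\ref{L:ren}, $X_t\sim\bar\mu_t$ for every $t\ge0$.
\end{proof}

\begin{remark}\label{R:main}
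\begin{enumerate}
\item[(i)] If $\kappa=0$, a fixed time $t>0$ lies almost surely in the interior of a trap \cite[Section~III.2]{Ber}.
The weak continuity of $\mu$ is then necessary, and so it is not a restriction.

\item[(ii)] Let $U_\beta(dt)=t^{\beta-1}dt/\Gamma(\beta)$ be the potential measure for $\phi(\theta)=\theta^\beta$.
Since $U_{\beta'}=U_{\beta'-\beta}*U_\beta$ for $\beta<\beta'\le1$, condition (C2) for $\beta$ implies (C2) for $\beta'$.
Thus the stable indices compatible with a family satisfying (C1) form an interval with right endpoint $1$.
\end{enumerate}
\end{remark}

\subsection{Markov property}

In this subsection $d=1$.
Let $\sK$ be the class of non-negative convex $1$-Lipschitz functions on $\RR$.
The first lemma uses the construction of Chacon and Walsh \cite{CW}.

\begin{lemma}\label{L:CW}
Let $\varrho\preceq\varrho'$, and suppose that $\varrho$ has full support.
There is a probability kernel $\Pi$, depending measurably on $(\varrho,\varrho')$, such that $\varrho\Pi=\varrho'$, each $\Pi(x,\cdot)$ has mean $x$, and $\Pi\sK\subset\sK$.
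\end{lemma}

\begin{proof}
For a bounded open interval $J$, let $H_J$ be the exit kernel of Brownian motion from $J$.
The function $H_Jg$ is obtained by replacing $g$ with its chord on $J$.
So $H_J\sK\subset\sK$.
Similarly, the potential $u_\varrho(y):=\int|x-y|\,\varrho(dx)$ is replaced with its chord on $J$ when $\varrho$ is replaced with $\varrho H_J$.

Let $\ell_j$ be the right tangent line of $u_{\varrho'}$ at the $j$th rational number.
Its slope lies in $(-1,1)$, because the support of $\varrho'$ is unbounded in both directions.
Starting from $\varrho_0=\varrho$, put $J_j:=\{u_{\varrho_{j-1}}<\ell_j\}$ and $\varrho_j:=\varrho_{j-1}H_{J_j}$.
Each $J_j$ is a bounded open interval, possibly empty, and $u_{\varrho_j}=u_{\varrho_{j-1}}\vee\ell_j$ increases to $u_{\varrho'}$.
Hence $\varrho_j\preceq\varrho'$ and $\varrho_j\to\varrho'$ weakly.

Let $\Pi^j:=H_{J_1}\cdots H_{J_j}$ and $g_c(y):=(|y|-c)^+$.
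Then $\Pi^jg_c\in\sK$ and $\varrho(\Pi^jg_c)\le\varrho'(g_c)$.
If $\Pi^jg_c(x)\ge2\eps$, it follows that $\varrho'(g_c)\ge\eps\,\varrho((x-\eps,x+\eps))>0$.
Since $\varrho'(g_c)\to0$ as $c\to\infty$, we get $\sup_j\Pi^jg_c(x)\to0$ for every $x$.
So the martingale that starts at $x$ and has transitions $H_{J_1},H_{J_2},\dots$ is uniformly integrable.
Let $\Pi(x,\cdot)$ be the law of its limit.
Then $\Pi^jg\to\Pi g$ pointwise for all Lipschitz $g$, which gives the three properties.
Every step is Borel in $(\varrho,\varrho',x)$.
\end{proof}

Let $R_\lambda f(s):=\int_0^\infty e^{-\lambda r}\,\EE[f(s+S_r)]\,dr$, and fix $\eta>0$.
A Borel function $f:[0,\infty)\to[0,\infty]$ is $\eta$-supermedian if $\lambda R_{\lambda+\eta}f\le f$ for all $\lambda>0$.
It is $\eta$-excessive if, in addition, $\lambda R_{\lambda+\eta}f\uparrow f$ as $\lambda\to\infty$.
If $f$ is $\eta$-excessive and $f(0)<\infty$, then $e^{-\eta r}f(S_r)$ is a finite right-continuous supermartingale \cite[Section~II.2]{BG}.
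The next lemma is a case of Mokobodzki's compactness theorem (see \cite[Chapter~XII]{DM}), and we include its short proof.

\begin{lemma}\label{L:Mok}
Suppose that $U$ is absolutely continuous.
Every sequence $(f_n)$ of $\eta$-supermedian functions has a subsequence that converges almost everywhere to an $\eta$-excessive function $f$.
Along this subsequence, $f\le\liminf f_n$ everywhere.
\end{lemma}

\begin{proof}
Suppose first that $(f_n)$ is uniformly bounded.
Along a subsequence it has a weak-$*$ limit $\wt f$ in $L^\infty(ds)$.
The kernels $R_\lambda$ have integrable densities, so $R_\lambda f_n\to R_\lambda\wt f$ pointwise.
Hence $\lambda R_{\lambda+\eta}\wt f\le\liminf f_n$ everywhere, and $\lambda R_{\lambda+\eta}\wt f\le\wt f$ almost everywhere.
By the resolvent equation, $\lambda R_{\lambda+\eta}\wt f$ increases in $\lambda$ to a function $f\le\liminf f_n$.
It also converges to $\wt f$ in $L^1_{\rm loc}$.
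So $f=\wt f$ almost everywhere, and $f$ is $\eta$-excessive.
Now $(f-f_n)^+\to0$ pointwise and $f_n\to f$ weakly.
Therefore $f_n\to f$ in $L^1_{\rm loc}$, and almost everywhere along a further subsequence.

In general, apply this to $f_n\wedge m$ for each integer $m$, take a diagonal subsequence, and let $m\to\infty$.
\end{proof}

\begin{theorem}\label{T:Markov}
Suppose that $d=1$, that $U$ is absolutely continuous, and that {\rm(C1)} and {\rm(C2)} hold.
Then the pair $(S,M)$ in Theorem~\ref{T:main} can be chosen to be a time-homogeneous strong Markov process.
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{T:main}.
Because of the convolution with $\gamma_n$, the measures $p_t$ used at stage $n$ have full support.
So we may take the admissible kernels from Lemma~\ref{L:CW}, with $\Pi_t(x,\cdot)=\delta_x$ at the exceptional times $t$.
The pair $(S,M^n)$ is then a Markov process that can be started from any point $(s,x)$.
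We write $\EE^n_{s,x}$ for the corresponding expectation.

(i) \emph{Compactness of the resolvents.}
Fix integers $\eta\ge1$ and $j\ge0$ and a rational number $c$.
Put $F(s,x):=e^{-js}(x-c)^+$ and
$$
f_n(s,x):=\EE^n_{s,x}\int_0^\infty e^{-\eta r}F(S_r,M^n_r)\,dr .
$$
Condition on the clock and on the Poisson times.
Then $M_r^n$ is obtained from $x$ by finitely many kernels, each of which preserves $\sK$ and the mean.
It follows that $f_n(s,\cdot)$ either belongs to $\sK$ or is identically infinite.
By the Markov property and the conditional Jensen inequality,
$$
f_n(s,x)\ge e^{-\eta r}\,\EE^n_{s,x}\big[f_n(S_r,M^n_r)\big]\ge e^{-\eta r}\,\EE\big[f_n(s+S_r,x)\big].
$$
Thus $f_n(\cdot,x)$ is $\eta$-supermedian.
The integral of $f_n(0,\cdot)$ against $\mu_0\star\gamma_n$ is bounded in $n$, and so $\sup_nf_n(0,x)<\infty$ for each $x$.

By Lemma~\ref{L:Mok} and a diagonal argument, we may assume that for all $\eta$, $j$, $c$ and all rational $x$, the functions $f_n(\cdot,x)$ converge almost everywhere to an $\eta$-excessive function $f(\cdot,x)$ with $f(0,x)<\infty$.
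For rational $x$ and $x'$, the inequality $f(s,x)\le f(s,x')+|x-x'|$ holds for almost every $s$.
Applying $\lambda R_{\lambda+\eta}$ and letting $\lambda\to\infty$ shows that it holds for every $s$.
We extend $f$ to all $x$ by continuity.
Then $r\mapsto f(S_r,M_r)$ is almost surely finite and right-continuous.

(ii) \emph{Passage to the limit.}
For each $n$ and $r$,
\begin{equation}\label{e:fn}
f_n(S_r,M^n_r)=\EE\Big[\int_0^\infty e^{-\eta u}F(S_{r+u},M^n_{r+u})\,du\ \Big|\ (S_v,M^n_v)_{v\le r}\Big].
\end{equation}
These variables are uniformly integrable, since the variables $M^n_\infty$ are.
As $U$ is absolutely continuous, for almost every $r$ we have $f_n(S_r,\cdot)\to f(S_r,\cdot)$ locally uniformly, almost surely.
Fix such an $r\in I$.
Then $f_n(S_r,M^n_r)-f(S_r,M^n_r)\to0$ in probability.

The law of $S_r$ does not depend on $n$.
By Lusin's theorem, $f$ is jointly continuous on $A\times\RR$ for compact sets $A$ with $\PP(S_r\notin A)$ arbitrarily small.
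Hence $f_n(S_r,M^n_r)$ converges in law to $f(S_r,M_r)$, jointly with the values of the pair at finitely many times in $I$.
We multiply \eqref{e:fn} by a bounded continuous function of such values up to time $r$, take expectations, and let $n\to\infty$.
This gives \eqref{e:fn} with $(f,M)$ in place of $(f_n,M^n)$, for almost every $r$.

By right-continuity and backward martingale convergence, for all $r\ge0$,
$$
e^{-\eta r}f(S_r,M_r)+\int_0^re^{-\eta u}F(S_u,M_u)\,du=\EE\Big[\int_0^\infty e^{-\eta u}F(S_u,M_u)\,du\ \Big|\ \sG_r\Big].
$$
Optional stopping at a finite stopping time $\tau$ yields
\begin{equation}\label{e:strong}
\EE\Big[\int_0^\infty e^{-\eta u}F(S_{\tau+u},M_{\tau+u})\,du\ \Big|\ \sG_\tau\Big]=f(S_\tau,M_\tau).
\end{equation}

(iii) \emph{Conclusion.}
Let $P_u$ be a regular conditional law of $(S_{\tau+u},M_{\tau+u})$ given $\sG_\tau$, chosen weakly right-continuous in $u$.
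A finite measure on $\RR$ is determined by its call prices at rational strikes.
A finite measure on $[0,\infty)$ is determined by its Laplace transform at the integers.
So the countably many quantities on the left of \eqref{e:strong} determine the family $(P_u)_{u\ge0}$, in a measurable way.
Thus $P_u$ is a Borel function of $(S_\tau,M_\tau)$, and this function does not depend on $\tau$.
This is the strong Markov property.
\end{proof}

\begin{remark}
The measure $U$ is absolutely continuous if $\kappa>0$ \cite[Section~III.2]{Ber}, and also if each $S_r$ with $r>0$ has a density.
This covers stable, tempered stable and gamma subordinators.
Even for $S_t\equiv t$, Theorem~\ref{T:Markov} does not extend to all dimensions; see \cite{PRS}.
\end{remark}

\section{Spot market}\label{S:4}

\subsection{Stock prices with adapted volatility}

We say that a sub-diffusive pair is an \emph{It\^o model} on $[0,T]$ if $M$ is a continuous $\{\sG_r\}$-local martingale with
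$$
\langle M\rangle_r=\int_0^rc_u\,du,\qquad \EE\Big[|M_0|+\int_0^{L_T}|c_u|\,du\Big]<\infty ,
$$
where $c$ is progressively measurable with values in the cone $\mathbb S^d_+$ of non-negative definite matrices.
Then $X=M\circ L$ is a continuous martingale on $[0,T]$ by optional stopping.
The market in Example~\ref{E:ZC} is an It\^o model, since its volatility is bounded and $L_T$ has all exponential moments.

On an extension of the probability space, $dM_r=\sqrt{c_r}\,dB_r$ for a $\{\sG_r\}$-Brownian motion $B$.
Since $B$ is continuous and $S$ has finite variation, It\^o's formula for $e^{i\xi\cdot B_r-\theta S_r}$ shows that $(B,S)$ is a $\{\sG_r\}$-L\'evy process with independent components.
If $c_r=a(S_r,M_r)$ for $r<L_T$, we speak of a \emph{local volatility model} with coefficient $a$.
In calendar time it is a weak solution of
\begin{equation}\label{e:SDE}
dX_t=\sqrt{a(t,X_t)}\,dB_{L_t},\qquad t\in[0,T].
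\end{equation}

\subsection{Local volatility}

We recall the discounted form of the theorem of Kurtz and Stockbridge on occupation measures \cite[Sections~5 and~6]{KS}; see also \cite{BB}.

\begin{theorem}[Kurtz--Stockbridge]\label{T:KS}
Let $E$ and $\mathbb U$ be locally compact Polish spaces, and let $\sD$ be a dense subalgebra of $C_0(E)$.
Let $A:\sD\to C(E\times\mathbb U)$ be linear.
Suppose that $AF(\cdot,u)$ vanishes at infinity, uniformly for $u$ in compact sets, and that $F\mapsto AF(\cdot,u)$ satisfies the positive maximum principle for each $u$.
Suppose also that $|AF(z,u)|\le c_F\,\psi(u)$ for a continuous function $\psi\ge1$.

Let $\eta>0$, let $\pi_0$ and $\pi$ be probability measures on $E$, and let $u:E\to\mathbb U$ be Borel with $\pi(\psi\circ u)<\infty$.
Assume that
$$
\int_E\big(AF(z,u(z))-\eta F(z)\big)\,\pi(dz)+\eta\,\pi_0(F)=0\qquad\text{for all } F\in\sD .
$$
Then there is a progressively measurable process $Z$ in the one-point compactification of $E$ such that $Z_0\sim\pi_0$,
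$$
\pi=\eta\int_0^\infty e^{-\eta r}\,\PP(Z_r\in\cdot)\,dr,
$$
and $F(Z_r)-\int_0^rAF(Z_v,u(Z_v))\,dv$ is a martingale for every $F\in\sD$.
\end{theorem}

\begin{theorem}\label{T:loc}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] There is an It\^o model with marginals $\mu$ on $[0,T]$.
\item[\rm(b)] Condition {\rm(C2)} holds, and there is a Borel function $a:[0,T]\times\RR^d\to\mathbb S^d_+$, integrable with respect to the trading measure $q$, such that
\begin{equation}\label{e:FP}
\mu_t(f)-\mu_0(f)=\frac12\int_{[0,t]\times\RR^d}a:D^2f\,dq\qquad\text{for } t\in[0,T],\ f\in C_c^\infty(\RR^d).
\end{equation}
\end{enumerate}
For every $a$ as in {\rm(b)}, there is a local volatility model with coefficient $a$ and marginals $\mu$.
\end{theorem}

\begin{proof}
Assume (a).
Then (C2) holds by Lemma~\ref{L:ren}.
Define $a$ as the Radon--Nikodym derivative given by
\begin{equation}\label{e:proj}
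\int\varphi\,a\,dq=\EE\int_0^{L_T}\varphi(S_r,M_r)\,c_r\,dr\qquad\text{for bounded Borel }\varphi .
\end{equation}
The sets $\{r:r<L_t\}$ and $\{r:S_r\le t\}$ differ by at most one point.
So It\^o's formula for $f(M_{L_t})$ gives \eqref{e:FP}.

Now assume (b).
We construct a local volatility model in three steps, and this also proves (a).

(i) \emph{Extension to all times.}
By a cut-off argument, \eqref{e:FP} holds for all smooth $f$ with bounded first and second derivatives.
Taking $f$ convex gives (C1).
By Theorem~\ref{T:main} and Lemma~\ref{L:ren}, the family $\bar\mu_t=\mu_{t\wedge T}$ satisfies (C2) on $[0,\infty)$.
We extend $q$ by \eqref{e:q} with $\bar\mu$ in place of $\mu$, and we put $a=0$ for $t>T$.
Then \eqref{e:q} and \eqref{e:FP} hold for all $t\ge0$.
Their Laplace transforms give two expressions for $\theta\int_0^\infty e^{-\theta t}\bar\mu_t(f)\,dt$.
Equating them, we get
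\begin{equation}\label{e:Lap}
\int e^{-\theta s}\Big(\phi(\theta)f(x)-\frac12\,a(s,x):D^2f(x)\Big)\,q(ds,dx)=\mu_0(f),\qquad\theta>0 .
\end{equation}

(ii) \emph{A model with a tempered clock.}
Let $\eta:=\phi(1)$ and $\wt\phi(\theta):=\phi(1+\theta)-\phi(1)$.
This is the exponent of a subordinator with drift $\kappa$ and L\'evy measure $e^{-z}\nu(dz)$.
Take $E=[0,\infty)\times\RR^d$, $\mathbb U=\mathbb S^d_+$ and $\psi(u)=1+|u|$.
Let $\sD$ be the linear span of the functions $F=e^{-\theta s}f(x)$ with $\theta>0$ and $f\in C_c^\infty(\RR^d)$.
For such $F$, put
$$
AF(s,x,u):=e^{-\theta s}\Big(-\wt\phi(\theta)f(x)+\frac12\,u:D^2f(x)\Big).
$$
For fixed $u$, this is a restriction of the generator of a Feller process.
So the assumptions on $A$ in Theorem~\ref{T:KS} hold.
The measure $\pi:=\eta e^{-s}q$ has total mass one.
By \eqref{e:Lap} at $1+\theta$, it satisfies the equation of Theorem~\ref{T:KS} with $\pi_0=\delta_0\otimes\mu_0$ and $u=a$.
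Let $Z=(S,M)$ be the resulting process, and denote the underlying probability by $\wt\PP$.

We have $\wt\EE\int_0^r|a(Z_v)|\,dv<\infty$ for each $r$.
Choose $f$ to be a cut-off function increasing to $1$ and let $\theta\to0$.
This shows that $Z_r\in E$ almost surely for each $r$.
The same limits extend the martingale property to $F=e^{-\theta s}$, and to $F=f(x)$ for smooth $f$ with bounded first and second derivatives.
The first choice shows that $S$ is a subordinator with exponent $\wt\phi$ relative to the filtration.
The second shows that $M$ has a modification that is a continuous martingale with $\langle M\rangle_r=\int_0^ra(Z_v)\,dv$; see \cite[Theorem~II.2.42]{JS}.

(iii) \emph{Removing the tempering.}
We pass to the canonical path space of $(S,M)$.
The process $e^{S_r-\eta r}$ is a positive $\wt\PP$-martingale.
Let $\PP$ be the probability measure that has this density with respect to $\wt\PP$ up to each time $r$.
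Under $\PP$, the subordinator $S$ has exponent $\phi$.
The density has finite variation and $M$ is continuous, so $M$ remains a local martingale with the same bracket.
For $\varphi\ge0$,
$$
\EE\int_0^\infty\varphi(S_r,M_r)\,dr=\wt\EE\int_0^\infty e^{S_r-\eta r}\varphi(S_r,M_r)\,dr=\eta^{-1}\int e^s\varphi\,d\pi=\int\varphi\,dq .
$$
Thus the pair has occupation measure $q$.
It is a local volatility model because $a$ is $q$-integrable, and it has marginals $\bar\mu$ by Lemma~\ref{L:ren}.
\end{proof}

\section{Option prices in sub-diffusive markets}\label{S:5}

\subsection{Time-fractional Dupire formula}

Let $d=1$ and $C(t,K):=\int(x-K)^+\mu_t(dx)$.
Condition (C2) says that
$$
K\mapsto(U*C)(t',K)-(U*C)(t,K)\quad\text{is convex whenever } t<t' .
$$
Under (C1), $C$ is non-decreasing in $t$.
We then define a measure $\alpha$ on $[0,T]\times\RR$ by
$$
\alpha([0,t]\times dK):=2\big(C(t,K)-C(0,K)\big)\,dK .
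$$
It is finite if $\mu_T$ has a finite second moment.
For a smooth surface, $\alpha$ has density $2\partial_tC$ and $q$ has density $\partial_t(U*\partial_K^2C)$.

\begin{theorem}\label{T:Dupire}
Suppose that $d=1$ and that $\mu_T$ has a finite second moment.
\begin{enumerate}
\item[\rm(i)] The surface $C$ is produced by an It\^o model if and only if {\rm(C1)} and {\rm(C2)} hold and $\alpha\ll q$.
It is then produced by a local volatility model with coefficient $a=d\alpha/dq$.
The coefficient of any local volatility model that produces $C$ equals $d\alpha/dq$, $q$-almost everywhere.

\item[\rm(ii)] Let $0\le\sigma_-\le\sigma_+<\infty$.
The surface is produced by an It\^o model with $\sigma_-^2M_r^2\le c_r\le\sigma_+^2M_r^2$ for $r<L_T$ if and only if {\rm(C1)} and {\rm(C2)} hold and
$$
\sigma_-^2K^2\,q(dt,dK)\le\alpha(dt,dK)\le\sigma_+^2K^2\,q(dt,dK).
$$

\item[\rm(iii)] Let $J=\RR$ or $J=(0,\infty)$, and suppose that $\mu_t(J)=1$ for all $t$.
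Suppose that, in {\rm(i)}, $a$ has a version that is bounded above and away from zero on compact subsets of $(0,T]\times J$.
Then all local volatility models that produce $C$ give the same law to $(S,M_{\cdot\wedge L_T})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each side of the equivalence includes (C1) and (C2), so we may assume them.
For $f\in C_c^\infty(\RR)$ we have $f(x)=\int f''(K)(x-K)^+dK$.
Hence
$$
\mu_t(f)-\mu_0(f)=\frac12\int_{[0,t]\times\RR}f''\,d\alpha .
$$
So \eqref{e:FP} holds if and only if, for every $t$, the signed measure $(\alpha-aq)([0,t]\times\cdot)$ has zero second derivative.
A finite measure on $\RR$ with this property is zero.
Thus \eqref{e:FP} is equivalent to $\alpha=aq$, and Theorem~\ref{T:loc} applies.

(ii) By \eqref{e:proj}, the bounds on $c$ imply $\sigma_-^2K^2\le a\le\sigma_+^2K^2$, $q$-almost everywhere.
The converse follows from (i).

(iii) Consider any such model.
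Its occupation measure on $[0,T]\times\RR$ is $q$, so we may use the given version of $a$.
The martingale $M$ stays in $J$ up to time $L_T$, because a non-negative martingale with a strictly positive terminal value never vanishes.

Let $0<\eps<T$ and $\tau:=L_\eps$.
By the compensation formula, for $\varphi\ge0$,
$$
\EE\big[\varphi(S_\tau,M_\tau);S_\tau>\eps\big]=\int_{[0,\eps]\times\RR}\int_{(\eps-s,\infty)}\varphi(s+z,x)\,\nu(dz)\,q(ds,dx).
$$
The rest of the law of $(S_\tau,M_\tau)$ is carried by $\{\eps\}\times\RR$, and it is fixed by $M_\tau\sim\mu_\eps$.
So this law is determined by $\mu$.

The process $S':=S_{\tau+\cdot}-S_\tau$ is independent of $\sG_\tau\vee\sigma(B_{\tau+\cdot}-B_\tau)$.
Condition on $(S_\tau,M_\tau,S')$.
Then, up to the deterministic time $L_T-\tau$, the process $M_{\tau+\cdot}$ solves a one-dimensional equation with the deterministic coefficient $(r,x)\mapsto a(S_\tau+S'_r,x)$.
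This coefficient is Borel, and it is bounded above and away from zero for $x$ in compact subsets of $J$.
Such equations have uniqueness in law, by \cite[Exercise~7.3.3]{SV} and localization.
Hence the law of $(S_{\tau+\cdot},M_{(\tau+\cdot)\wedge L_T})$ is determined by $\mu$.
Letting $\eps\to0$ completes the proof.
\end{proof}

\begin{remark}
Writing $a=K^2\sigma_{\rm loc}^2$ gives \eqref{e:Dupire}.
For $\phi(\theta)=\theta^\beta$ the denominator in \eqref{e:Dupire} is $K^2D_t^{1-\beta}\partial_K^2C$, and for $\beta=1$ we recover Dupire's formula.
With $\sigma_->0$, part (ii) describes the prices of the one-stock market of \cite{ZC}, provided that weak solutions are allowed.
If $X_0$ is deterministic and $K\sigma_{\rm loc}(t,K)$ is Lipschitz in $K$ uniformly in $t$, the solution of \eqref{e:SDE} is strong.
Its volatility is then adapted to the filtration of $B_L$, as is required in \cite{ZC}.
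\end{remark}

\subsection{Black--Scholes prices on a stable clock}

Let $\phi(\theta)=\theta^\beta$ with $0<\beta<1$.
For $\beta>1/2$, consider the Kummer function
$$
\Phi_\beta(z):={}_1F_1\big(\beta-1;\beta-\tfrac12;z\big)=\sum_{n\ge0}\frac{(\beta-1)_n}{(\beta-\frac12)_n}\,\frac{z^n}{n!},
$$
where $(b)_n=b(b+1)\cdots(b+n-1)$.
All coefficients after the first are negative.
So $\Phi_\beta$ decreases strictly on $[0,\infty)$ from $1$ to $-\infty$, and it has a unique positive zero $z_\beta$.
For instance, $z_{3/4}\approx0.776$.

\begin{theorem}\label{T:BS}
Let $\sigma>0$, and let $\mu_t$ be the law of $\exp(\sigma W_t-\sigma^2t/2)$, where $W$ is a standard Brownian motion.
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] Some sub-diffusive martingale has marginals $\mu$ on $[0,T]$.
\item[\rm(b)] Some local volatility model has marginals $\mu$ on $[0,T]$.
\item[\rm(c)] $\beta>1/2$ and $\sigma^2T\le8z_\beta$.
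\end{enumerate}
If $\beta>1/2$ and $\sigma^2T<8z_\beta$, then $\sigma_{\rm loc}$ is bounded, the local volatility model is unique in law, and
\begin{equation}\label{e:ATM}
\sigma_{\rm loc}^2(t,1)=\sigma^2\,\frac{\Gamma(\beta-\frac12)}{\sqrt\pi}\,\frac{t^{1-\beta}}{\Phi_\beta(\sigma^2t/8)} .
\end{equation}
\end{theorem}

\begin{proof}
Put $b:=\sigma^2/8$.
In the variable $y=\log K$, the density of $\mu_t$ is
$$
\rho(t,y)=\frac1{\sigma\sqrt{2\pi t}}\exp\Big(-\frac{y^2}{2\sigma^2t}-\frac y2-bt\Big).
$$
For $y\ne0$, the hitting time of $y$ by $\sigma W_t-\sigma^2t/2$ has the possibly defective density $h_y(t)=|y|\rho(t,y)/t$.
By the strong Markov property, $\rho(\cdot,y)=h_y*\rho(\cdot,0)$.
Therefore $U*\rho(\cdot,y)=h_y*G$, where
\begin{equation}\label{e:G}
G(t):=\big(U*\rho(\cdot,0)\big)(t)=\frac{t^{\beta-1/2}}{\sigma\sqrt{2\pi}\,\Gamma(\beta)}\int_0^1(1-v)^{\beta-1}v^{-1/2}e^{-btv}\,dv .
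\end{equation}
If $G$ is non-decreasing on $(0,T]$, then so is each $h_y*G$, and (C2) holds.
Conversely, $(U*\rho(\cdot,y))(t)$ is continuous in $y$ for $t>0$, by dominated convergence.
So (C2) forces $G$ to be non-decreasing on $(0,T]$.

If $\beta\le1/2$, then \eqref{e:G} shows that $G$ is strictly decreasing.
Let $\beta>1/2$.
Then $G(0+)=0$ and
$$
G(t)=\frac{t^{\beta-1/2}}{\sigma\sqrt2\,\Gamma(\beta+\frac12)}\,{}_1F_1\big(\tfrac12;\beta+\tfrac12;-bt\big).
$$
We differentiate term by term and use Kummer's transformation ${}_1F_1(u;v;-z)=e^{-z}{}_1F_1(v-u;v;z)$.
This gives
\begin{equation}\label{e:Gp}
G'(t)=\frac{t^{\beta-3/2}e^{-bt}}{\sigma\sqrt2\,\Gamma(\beta-\frac12)}\,\Phi_\beta(bt).
\end{equation}
Hence (C2) is equivalent to (c).
By Theorem~\ref{T:main}, so is (a).

Under (c), the measure $q$ has the density $(h_y*G')(t)$ in the variables $(t,y)$.
It is strictly positive for $y\neq0$ and $0<t\le T$.
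The measure $\alpha$ has the density $\sigma^2K^2\rho(t,y)$.
So $\alpha\ll q$, and Theorem~\ref{T:Dupire}(i) gives (b), with
$$
\sigma_{\rm loc}^2(t,e^y)=\sigma^2\,\frac{(h_y*\rho(\cdot,0))(t)}{(h_y*G')(t)} .
$$
Clearly (b) implies (a).

Finally, let $bT<z_\beta$.
By \eqref{e:Gp}, $\rho(\cdot,0)/G'$ is bounded on $(0,T]$, and hence so is $\sigma_{\rm loc}$.
As $y\to0$, we have $h_y(t)\,dt\to\delta_0$ weakly, and $h_y\to0$ uniformly on compact subsets of $(0,\infty)$.
So $\sigma_{\rm loc}$ extends to a positive continuous function on $(0,T]\times(0,\infty)$, and its value at $K=1$ is \eqref{e:ATM}.
Uniqueness follows from Theorem~\ref{T:Dupire}(iii).
\end{proof}

A martingale that has the marginals of Brownian motion but is not a Brownian motion is called a fake Brownian motion; see \cite{HK,BLPS}.
The same computation produces continuous examples that move only on an independent random set of Lebesgue measure zero.

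\begin{corollary}
Let $\phi(\theta)=\theta^\beta$ with $0<\beta<1$.
There is a sub-diffusive martingale with $X_t\sim N(0,t)$ for $t\in[0,T]$ if and only if $\beta\ge1/2$, and it can then be chosen continuous.
For $\beta=1/2$, the equation
$$
dX_t=\Big(\frac{\sqrt2\,t}{|X_t|}\Big)^{1/2}dB_{L_t},\qquad X_0=0,
$$
has a weak solution with these marginals.
\end{corollary}

\begin{proof}
Repeat the preceding proof with the Gaussian density $\rho(t,y)$ and the hitting times of $W$.
Now \eqref{e:G} holds with $\sigma=1$ and $b=0$, so $G(t)=t^{\beta-1/2}/(\sqrt2\,\Gamma(\beta+\frac12))$.
This function is non-decreasing exactly when $\beta\ge1/2$.
In that case $q$ has a density that is positive for $y\neq0$, and $\alpha$ has density $\rho$, so Theorem~\ref{T:Dupire}(i) applies.
For $\beta=1/2$ we have $G=1/\sqrt2$ on $(0,\infty)$.
Then $q$ has density $h_y(t)/\sqrt2=|y|\rho(t,y)/(\sqrt2\,t)$, and $a(t,y)=\sqrt2\,t/|y|$.
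\end{proof}

\end{document}
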